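\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hF}{\widehat F}
\newcommand{\hH}{\widehat H}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
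\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Lef}{Lef}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Brill--Noether theory for smooth curves on general abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $g,r,d$ for which the primitive linear system $|H|$ on a general
$(1,g-1)$-polarized abelian surface contains a smooth curve with a $g^r_d$. For $d\ne g-1$, the
criterion of Bayer and Li for torsion-free sheaves remains valid for smooth curves outside two
explicit infinite families, in which the sheaves exist on singular curves only. For $d=g-1$, which
their theorem excludes, we determine non-emptiness, dimension and irreducibility of the
Brill--Noether locus on every abelian surface of Picard rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
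\tableofcontents

\section{Introduction}

On a K3 surface of Picard rank one, no curve in the primitive linear system has a linear series with
negative Brill--Noether number \cite{Laz}. On an abelian surface some curves do. Knutsen,
Lelli-Chiesa and Mongardi \cite{KLM} found smooth examples when $d\ge r(r+1)$. Bayer and Li
\cite{BL} solved the existence problem for torsion-free sheaves on possibly singular curves when
$d\neq g-1$, and left open whether smooth curves occur in their loci. In this article we solve the
existence problem for smooth curves, in all degrees.

Let $(X,H)$ be a complex abelian surface with a polarization of type $(1,g-1)$, so that curves in
$|H|$ have arithmetic genus $g$. Given $r$ and $d$, put $\chi=d+1-g$ and
\[
a=\min(r+1,\,g-d+r),\qquad b=\max(r+1,\,g-d+r),\qquad c=b-a=|\chi| .
\]
The Brill--Noether number is $\rho=g-ab$. We assume $a\ge2$, since otherwise the existence of a
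$g^r_d$ does not depend on the smooth curve. Let $V^r_d(|H|)$ be the variety of rank one
torsion-free sheaves $F$ on curves in $|H|$ with $\chi(F)=\chi$ and $h^0(F)=r+1$, and let
$|H|^r_d\subset|H|$ be the locus of \emph{smooth} curves with a $g^r_d$.

Suppose that $\NS(X)=\Z H$ and $c\neq0$, and let $D$ be the remainder of $r+1$ modulo $c$. By
\cite[Theorem 1.1]{BL}, the variety $V^r_d(|H|)$ is non-empty if and only if
\begin{equation}\label{eq:BL}
\rho+g-2\ \ge\ D(c-D).
\end{equation}
It then has dimension $\rho+g-2$, and it is irreducible if the inequality is strict. Our main result
is the following.

\begin{Thm}\label{thm:smooth}
Let $(X,H)$ be general, that is, outside a proper Zariski closed subset of the moduli space. Then
$|H|^r_d$ is non-empty if and only if one of the following holds:
\begin{enumerate}
\item $c=0$ and $b^2\le 2g-1$;
\item $c=1$ and $b^2\le 2g+1$;
\item $c\ge2$, the inequality \eqref{eq:BL} holds, and we are not in the case
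\begin{equation}\label{eq:exc}
2g-2=ab,\quad a=sc,\quad\text{with $s\ge3$, or with $s=2$ and $c$ even.}
\end{equation}
\end{enumerate}
On every surface with $\NS(X)=\Z H$ these conditions are necessary. If moreover $c\ne0$, $\rho<0$
and $|H|^r_d\neq\emptyset$, then $|H|^r_d$ has pure codimension $-\rho$ in $|H|$, and it is
irreducible when \eqref{eq:BL} is strict.
\end{Thm}

In degree $g-1$ we prove more, and we need no generality assumption.

\begin{Thm}\label{thm:zero}
Assume $\NS(X)=\Z H$ and $\chi=0$, so that $a=r+1$. Then $V^r_{g-1}(|H|)$ is non-empty if and only
if $a^2\le 2g-1$. In this case each of its irreducible components contains line bundles on smooth
curves, and
\[
\dim V^r_{g-1}(|H|)=\rho+g-2+\varepsilon,\qquad
\varepsilon:=\max\Big\{0,\ \fl{\tfrac{(a+1)^2}{4}}-\fl{\tfrac g2}-1\Big\}.
\]
It is irreducible if and only if $(a+1)^2\le 2g+1$.
\end{Thm}

So the hypothesis $\chi\neq0$ in \cite{BL} cannot simply be dropped. The excess $\varepsilon$ is
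unbounded, and for $a^2=2g-1$ the locus is non-empty although its expected dimension is $-1$.

\subsection{Comparison with \cite{KLM} and \cite{BL}}
By \cite[Theorem 1.4]{KLM}, on a general surface $|H|^r_d$ has a component of codimension $-\rho$
when $d\ge r(r+1)$ and $-r(r+2)\le\rho<0$. Theorem \ref{thm:smooth} settles the remaining range
$d<r(r+1)$. The table shows the outcome for $g=25$.

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $r=3$ & $r=4$ & $r=5$ & $r=6$\\ \hline\hline
$d=21$ & KLM & KLM & $\emptyset$ & $\emptyset$\\ \hline
$d=22$ & BN & KLM & singular & $\emptyset$\\ \hline
$d=23$ & BN & KLM & Thm.~\ref{thm:smooth} & $\emptyset$\\ \hline
$d=24$ & BN & BN & Thm.~\ref{thm:zero} & Thm.~\ref{thm:zero}\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent Here ``BN'' means $\rho\ge0$, the symbol $\emptyset$ means that \eqref{eq:BL} fails, and
``singular'' means that $V^r_d(|H|)$ is non-empty while $|H|^r_d$ is empty. The other entries name
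the result that provides smooth curves. For $g=28$, the three entries $r=5$, $d=24,25,26$ of the
table in \cite{BL} are all realised by smooth curves. The first case of $a^2=2g-1$ consists of the
known hyperelliptic curves of genus $5$ on $(1,4)$-polarized surfaces \cite{BO}.

\subsection{Proof strategy}
The Fourier--Mukai transform turns sections of $F$ into a singularity of a sheaf at the origin of
the dual surface. Fourier--Mukai methods were applied to these questions by Paris \cite{Par}, and
this translation is also used by Chien \cite{Chi}. The new phenomena all come from the involution
$-1$, which fixes the origin. For $\chi=0$ we are led to curves with a point of multiplicity $a$.
Symmetric curves of high multiplicity are familiar from the work of Bauer and Szemberg on Seshadri
constants \cite{Bau}, and general fat points on very general surfaces are treated in \cite{Zah}. We
need all positions of the point, which we handle in Section \ref{sec:zero}. In Section
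\ref{sec:sing} the involution yields the two families of exceptions.

For existence we follow \cite{KLM} in degenerating to cuspidal elliptic curves and passing to dual
curves. They dualize once. We alternate this duality with Serre duality, which mirrors the induction
in \cite{BL}, and reduces the problem to showing that certain Wronskians of theta functions have
only simple zeros (Section \ref{sec:cusp}). This is proved in Section \ref{sec:main}.

\subsection{Generalisation}
The proof of Theorem \ref{thm:zero} also applies in positive rank. In Section \ref{sec:gen} we use
it to extend \cite[Theorem 1.2]{BL} to $\chi=0$.

\subsection{Related questions}
For $c\neq0$, we do not know whether the conditions of Theorem \ref{thm:smooth} are sufficient on
every surface of Picard rank one. We do not treat non-primitive classes; see \cite{Chi} for the
first Brill--Noether locus in positive rank. Components of the expected dimension in the space of
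all smooth curves with a $g^r_d$ are constructed in \cite{Pfl} for $\rho\ge-g+3$.

\section{Background: Fourier--Mukai transforms, symmetric line bundles}

Throughout, $n=g-1$, and $\{H\}$ is the smooth $g$-dimensional variety of all curves of class $H$.
Each of them has a translate in $|H|$. Until the end of Section \ref{sec:sing} we assume
$\NS(X)=\Z H$. Let $A$ be the dual surface. The ample generator $\hH$ of $\NS(A)$ has type $(1,n)$,
and all curves in $\{H\}$ and $\{\hH\}$ are integral. Let $\fm\subset\cO_A$ be the ideal of the
origin.

\subsection{The Fourier--Mukai transform}
Let $M_X(k,H,\chi)$ be the moduli space of stable sheaves with Chern character $(k,H,\chi)$. It is
empty if $n<k\chi$, and otherwise smooth of dimension $2n-2k\chi+2$. For $k=0$ it consists of all
rank one torsion-free sheaves of Euler characteristic $\chi$ on curves in $\{H\}$. Let $\Phi$ be the
Fourier--Mukai transform defined by the Poincar\'e bundle.

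\begin{Prop}[Yoshioka]\label{prop:FM}
For $k,c\ge0$, the functor $F\mapsto\hF:=\Phi(F)[1]$ induces an isomorphism
$M_X(k,H,-c)\cong M_A(c,\hH,-k)$.
\end{Prop}

See \cite[Section 3.1]{Yos}. To include the boundary cases, note that $\Phi[1]$ matches the
stability conditions $\sigma_{\alpha,0}$ on $X$ with those on $A$ \cite[Theorem 3.8]{YY}, and that
for these classes $\sigma_{\alpha,0}$-stability is Gieseker stability for all $\alpha>0$
\cite[Proposition 3.1]{BL}.

By base change, $H^1(F)=\hF\otimes\C(0)$ and $H^0(F)=\Tor_1(\hF,\C(0))$. In particular, $h^1(F)$ is
the minimal number of generators of $\hF$ at the origin. Conversely, with a suitable sign in the
parametrization $x\mapsto P_x$ of $\Pic^0(A)$ by $X$, we have for $k=0$
\begin{equation}\label{eq:fibre}
h^0(\hF\otimes P_x)=h^1(\hF\otimes P_x)=\dim F\otimes\C(x),\qquad h^2(\hF\otimes P_x)=0 .
\end{equation}
If the support $C$ of $F$ is smooth, then $\dim F\otimes \C(x)$ is $1$ for $x\in C$ and $0$
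otherwise.

The next lemma is a local form of the induction in \cite{BL}. The dimension bound is contained in
\cite{BCJ}.

\begin{Lem}\label{lem:local}
Let $\cO=\cO_{A,0}$, and let $I\subset\cO^c$ be a submodule of finite colength $\ell$ with $c+h$
minimal generators.
\begin{enumerate}
\item We have $\ell\ge\sum_{i\ge0}\max(h-ic,0)$. If $h=sc$ and equality holds, then
$I=\fm^s\cO^c$.
\item If $c=1$, then $I\subset\fm^h$, and such ideals form a family of dimension at most
$\ell-\binom{h+1}2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $I'=(I:\fm)\subset\cO^c$. The minimal resolution $0\to\cO^h\to\cO^{c+h}\to I\to0$ shows that
$I'/I\cong\Tor_1(I,\C)$ has dimension $h$. It is a quotient of $I'/\fm I'$, so $I'$ has $c+h'$
generators with $h'\ge h-c$. Iterating gives the inequality in (a). In the case of equality we reach
$\cO^c$ after $s$ steps, so $\fm^s\cO^c\subset I$, and the two colengths agree.

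The inclusion in (b) follows from the Hilbert--Burch theorem. Write $h'+1=h+t$ with $t\ge0$. Given
$I'$, the ideal $I$ varies in a Grassmannian of dimension $ht$. By induction on $\ell$, the
corresponding stratum has dimension at most
$\ell-h-\binom{h+t}2+ht=\ell-\binom{h+1}2-\binom t2$.
\end{proof}

\subsection{Symmetric line bundles}
Let $\iota=-1$. For an $\iota$-linearized coherent sheaf $G$ on $A$, let $\Lef(G)$ be the
alternating sum of the traces of $\iota$ on $H^*(G)$. For $p\in A[2]$, let $t_p(G)$ be the same sum
for $\Tor_*(G,\C(p))$. The holomorphic Lefschetz formula reads
\begin{equation}\label{eq:Lef}
\Lef(G)=\frac14\sum_{p\in A[2]}t_p(G).
\end{equation}

We recall some facts from \cite[Sections 4.6, 4.7]{BiLa}. There are $16$ symmetric line bundles $L$
of class $\hH$. Linearize them so that $t_0(L)=1$. Then $t_p(L)=(-1)^{q_L(p)}$, where $q_L$ runs
through the $16$ quadratic forms on $A[2]$ whose polar form is $c_1(\hH)$ modulo $2$. This polar
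form has rank $4$ if $n$ is odd and rank $2$ if $n$ is even. In particular, $q_L$ takes each value
at most $12$ times.

Let $N_j(L)$ be the dimension of the $(-1)^j$-eigenspace of $H^0(L)$. A section in this eigenspace
vanishes at $p$ to an order congruent to $j+q_L(p)$ modulo $2$. We have $N_0+N_1=n$, and
\eqref{eq:Lef} gives
\begin{equation}\label{eq:traces}
N_0-N_1=\begin{cases}
1,\ -1 & \text{for $10$, $6$ bundles respectively, if $n$ is odd,}\\
2,\ 0,\ -2 & \text{for $3$, $12$, $1$ bundles respectively, if $n$ is even.}
\end{cases}
\end{equation}
We put
\[
\kappa_j(L)=N_j(L)-\fl{j^2/4},\qquad e=n-\tbinom{a+1}2=\chi(L\otimes\fm^a).
\]
Then $\kappa_a+\kappa_{a+1}=e$ and $\kappa_{a+1}\le\kappa_a+1$. By \eqref{eq:traces},
\begin{equation}\label{eq:max}
\max_L\kappa_a=\fl{\tfrac n2}+1-\fl{\tfrac{a^2}4},\qquad
\min_L\kappa_{a+1}=\fl{\tfrac g2}-1-\fl{\tfrac{(a+1)^2}4},
\end{equation}
and therefore
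\begin{equation}\label{eq:thresholds}
\max_L\kappa_a\ge1\iff a^2\le2g-1,\qquad \min_L\kappa_{a+1}\ge-1\iff(a+1)^2\le2g+1 .
\end{equation}

\section{Degree $g-1$}\label{sec:zero}

Let $\Sigma_a\subset\{\hH\}$ be the locus of curves of multiplicity at least $a$ at the origin. Its
components have dimension at least $e+1$. We first describe $\Sigma_a$, and then the sheaves
supported on its members.

\begin{Lem}\label{lem:fat}
Let $L$ be a line bundle of class $\hH$.
\begin{enumerate}
\item If $L$ is not symmetric, then $h^0(L\otimes\fm^a)\le\max(e+1,0)$.
\item If $L$ is symmetric, then $h^0(L\otimes\fm^a)=\max(\kappa_a,0)+\max(\kappa_{a+1},0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Suppose $h=h^0(L\otimes\fm^a)\ge1$. By Gauss's theorem on triangular numbers, we can write
$h-1=\sum_{i=1}^3\binom{\mu_i+1}2$. So there is a curve $Y\in|L|$ of multiplicity at least $a$ at
$0$, and at least $\mu_1,\mu_2,\mu_3$ at three other points of $A[2]$. The integral curves $Y$ and
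$\iota Y$ are distinct. If a local equation $f$ of $Y$ has order $\mu$ at a point of $A[2]$, then
$f-(-1)^\mu\iota^*f$ has order at least $\mu+1$, so the local intersection number is at least
$\mu(\mu+1)$. Hence $2n=Y\cdot\iota Y\ge a(a+1)+2(h-1)$, that is, $h\le e+1$.

(b) We have $H^0(L\otimes\fm^a)=U_a\oplus U_{a+1}$, where $U_j$ consists of the sections in the
$(-1)^j$-eigenspace of order at least $j$ at $0$. By parity this imposes at most $\fl{j^2/4}$
conditions, so $\dim U_j\ge\kappa_j$. Suppose $U_j\ne0$, let $Y$ be the divisor of a general
element, and let $\mu_p$ be its multiplicity at $p\in A[2]$. The strict transform of $Y$ in the
blow-up of $A[2]$ is the pull-back of an integral curve $\bar Y$ on the Kummer K3 surface, with
$2\bar Y^2=2n-\sum\mu_p^2$. As the $\mu_p$ are minimal among all members of $U_j$, we have
$\dim U_j=h^0(\bar Y)=2+\bar Y^2/2$. On the other hand, \eqref{eq:Lef} gives
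\begin{equation}\label{eq:Nj}
N_j=2+\tfrac n2-\tfrac14\#\{p:\mu_p\text{ is odd}\}.
\end{equation}
Therefore
\begin{equation}\label{eq:Uj}
\dim U_j=N_j-\sum_p\fl{\mu_p^2/4}\le\kappa_j ,
\end{equation}
as required.
\end{proof}

\begin{Prop}\label{prop:Sigma}
The irreducible components of $\Sigma_a$ are the following.
\begin{enumerate}
\item If $e\ge0$, there is a main component of dimension $e+1$. For $e\ge1$ it is generically a
$\PP^{e-1}$-bundle over $\Pic^{\hH}(A)$.
\item For each symmetric $L$ with $\kappa_a\ge1$ and $\kappa_{a+1}\le-2$, there is the component
$\PP H^0(L\otimes\fm^a)$, of dimension $\kappa_a-1$.
\end{enumerate}
The locus $\Sigma_a$ is non-empty if and only if $a^2\le2g-1$, and then
\[
\dim\Sigma_a=\max\big\{e+1,\ \fl{n/2}-\fl{a^2/4}\big\}=e+1+\varepsilon .
\]
It is irreducible if and only if $(a+1)^2\le2g+1$ or $a^2=2g-1$.
\end{Prop}

\begin{proof}
If $e<0$, then by Lemma \ref{lem:fat} only symmetric $L$ contribute. Here $\kappa_{a+1}\le0$, and
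$\kappa_a\ge1$ forces $\kappa_{a+1}\le-2$. This gives the list.

Let $e\ge0$. For a set $W\subset A\setminus\{0\}$ of $e$ points, the sheaf
$L\otimes\fm^a I_W$ has class $(1,\hH,0)$. By Proposition \ref{prop:FM} and \eqref{eq:fibre}, the
$L$ for which it has a section form an integral curve $C_W\subset\Pic^{\hH}(A)$. If $e=0$, then
$\Sigma_a$ maps onto $C_\emptyset$, bijectively over the non-symmetric $L$. If $e\ge1$, the locus
where $h^0(L\otimes\fm^a)>e$ lies in every $C_W$. These curves cover $\Pic^{\hH}(A)$, because $W$
can be chosen on any given member of $\Sigma_a$, so the locus is finite. In both cases $\Sigma_a$ is
the union of the main component and finitely many spaces $\PP H^0(L\otimes\fm^a)$. Such a space is a
component exactly when its dimension is at least $e+1$. By Lemma \ref{lem:fat} this means that $L$
is symmetric and $\kappa_{a+1}\le-2$.

Non-emptiness and dimension now follow from \eqref{eq:max} and \eqref{eq:thresholds}. If
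$(a+1)^2\le2g+1$, only the main component is present. Otherwise a non-empty $\Sigma_a$ has a
component of type (b), so it is reducible if $e\ge0$. If $e<0$, then \eqref{eq:traces} shows that at
least three bundles have $\kappa_a\ge1$ when $a^2\le2n$, and exactly one does when $a^2=2n+1$.
\end{proof}

Fix $k\ge0$, and let $Z_a\subset M_A(0,\hH,-k)$ be the locus of sheaves that need at least $a$
generators at the origin. For $Y\in\Sigma_a\setminus\Sigma_{a+1}$, let $\widetilde Y$ be its strict
transform in the blow-up of the origin. These curves form a flat family of integral, locally planar
curves of arithmetic genus $g-\binom a2$. Let $\cJ\to\Sigma_a\setminus\Sigma_{a+1}$ be its relative
Picard scheme of line bundles of Euler characteristic $-k$. It is smooth with irreducible fibres.

\begin{Prop}\label{prop:Z}
Push-forward maps $\cJ$ injectively onto a dense subset of $Z_a$, consisting of sheaves with exactly
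$a$ generators at $0$. Hence taking supports is a bijection between the components of $Z_a$ and
those of $\Sigma_a$, and it lowers dimensions by $g-\binom a2$.
\end{Prop}

\begin{proof}
Let $N$ be a rank one torsion-free sheaf on $Y$, and let $t\in\fm$ be general. At the origin, $N/tN$
has length $\operatorname{mult}_0Y$. So $Z_a$ maps to $\Sigma_a$. If $\operatorname{mult}_0Y=a$,
then $N\in Z_a$ if and only if $\fm N=tN$, that is, if and only if $N$ is the push-forward of a
(unique) rank one torsion-free sheaf on $\widetilde Y$. Line bundles are dense among those
\cite{AIK}.

It remains to show that no component of $Z_a$ or $\Sigma_a$ lies over $\Sigma_{a+1}$. If
$\Sigma_{a+1}\neq\emptyset$, then $\lceil n/2\rceil\ge\fl{a^2/4}$, and Proposition \ref{prop:Sigma}
gives
\[
\dim\Sigma_{a+1}=\max\big\{e-a,\ e-\lceil n/2\rceil+\fl{a^2/4}\big\}\le e .
\]
The locus $Z_a$ is determinantal, so its components have dimension at least
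$2g-a^2=e+1+g-\binom a2$. It therefore suffices to show that the fibre of $Z_a$ over any $Y$ has
dimension at most $g-\binom a2$.

For $l\gg0$, the Abel map from the Hilbert scheme of $l$ points on $Y$ to the compactified Jacobian
is a $\PP^{l-g}$-bundle. Consider the subschemes of length $\ell$ at the origin whose ideal in
$\cO_Y$, and hence in $\cO_A$, needs at least $a$ generators there. By Lemma \ref{lem:local}(b), the
part at the origin depends on at most $\ell-\binom a2$ parameters. The rest depends on at most
$l-\ell$ parameters \cite{AIK}. This gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take $k=0$ and write $V=V^r_{g-1}(|H|)$. The locus $Z\subset M_X(0,H,0)$ where $h^0=a$ is identified
with a dense open subset of $Z_a$. The variety $V$ is a fibre of $\det\colon Z\to\Pic^H(X)$, and
translation gives a finite \'etale surjection $X\times V\to Z$. So non-emptiness and dimension
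follow from Propositions \ref{prop:Sigma} and \ref{prop:Z}.

\emph{Smooth curves.} Let $Y$ be general in a component of $\Sigma_a$, and let $\nu\colon Y'\to Y$
be the normalization, of genus $g'\ge2$. For $N\in\Pic^{g'-1}(Y')$, the sheaf $\hF=\nu_*N$ lies in
the corresponding component of $Z$. By \eqref{eq:fibre}, the support of $F$ is the preimage of the
theta divisor under $x\mapsto N\otimes\nu^*P_x$. The singular locus of the theta divisor has
codimension at least $3$ in $\Pic^{g'-1}(Y')$. By Kleiman's transversality theorem, the preimage is
smooth for general $N$.

\emph{Irreducibility.} The image of $\cJ$ is translation invariant, so $\cJ\cap V$ is dense in $V$.
On the fibre of $\cJ$ over $Y$, the map $\det$ is, up to sign and translation, the composition
$\Pic^0(\widetilde Y)\to J(Y')\to A$, where the second map is induced by $\nu$. Both maps are
surjective, and the first has connected kernel. Thus $\cJ\cap V$ is smooth over
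$\Sigma_a\setminus\Sigma_{a+1}$, and its fibre over $Y$ is connected exactly when
$\ker(J(Y')\to A)$ is.

Suppose $(a+1)^2\le2g+1$. Then $\Sigma_a$ is irreducible, and $e\ge1$ unless $(a,n)=(2,3)$. If the
kernel were disconnected for general $Y$, then $Y'\to A$ would lift to an isogeny $A'\to A$ of
degree $t>1$. By countability we would obtain a fixed $A'$ and an irreducible family $\Sigma'$ of
curves $Y_1\subset A'$, each birational to its image, such that $\Sigma'\to\Sigma_a$ is dominant of
degree at most $t$. If $e\ge1$, the general fibre of $\Sigma'\to\Pic^{\hH}(A)$ then has at most $t$
components. But this dominant map factors through the norm map from a component of $\Pic(A')$, which
has degree $t^3$. This is a contradiction. If $(a,n)=(2,3)$, then $Y_1^2=6/t$ is even, so
$Y_1^2=2$ and the curves $Y_1$ are translates of each other. Only finitely many translates of $Y$
are singular at $0$, contradicting $\dim\Sigma_2=1$. Hence $V$ is irreducible.

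If $\Sigma_a$ is reducible, so is $V$. There remains the case $a^2=2n+1$. Here $\Sigma_a$ is a
single curve $Y$, with $N_a=\frac n2+1$ and $\kappa_a=1$. By \eqref{eq:Nj} and \eqref{eq:Uj}, $Y$
contains exactly four points of $A[2]$, one of which is $0$, and $\bar Y^2=-2$. So $\bar Y$ is
rational, and $\iota$ induces the hyperelliptic involution on $Y'$. The group $J(Y')[2]$ is
generated by differences of Weierstrass points, which map to these four points. Hence
$J(Y')[2]\to A[2]$ is not surjective. The kernel of $J(Y')\to A$ is therefore disconnected, and $V$
is reducible.
\end{proof}

\section{Forced singularities}\label{sec:sing}

\begin{Prop}\label{prop:sing}
Let $F$ be a line bundle on a smooth curve $C\in\{H\}$ with $h^0(F)=a$ and $h^1(F)=b=a+c$, where
$c\ge1$.
\begin{enumerate}
\item If $c=1$, then $b^2\le2g+1$.
\item If $2n=ab$ and $a=sc$, then either $s=1$, or $s=2$ and $c$ is odd.
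\end{enumerate}
\end{Prop}

\begin{proof}
(a) The sheaf $\hF$ is the product of a line bundle of class $\hH$ and an ideal $I$ of finite
colength with $a+1$ generators at $0$. By Lemma \ref{lem:local}, $I\subset\fm^a$. For every
symmetric $L$, Lemma \ref{lem:fat} and \eqref{eq:fibre} give
\[
-\kappa_{a+1}=\kappa_a-e\le h^1(L\otimes\fm^a)\le h^1(L\otimes I)\le1 .
\]
Now apply \eqref{eq:thresholds}.

(b) The bundle $\cV=\hF^{\vee\vee}$ is stable of class $(c,\hH,\ell)$, where $\ell$ is the length of
$\cV/\hF$. Thus $c\ell\le n$. Lemma \ref{lem:local} gives $\ell\ge c\binom{s+1}2=n/c$. So equality
holds, and $\hF=\fm^s\cV$. Moreover $\chi(\cV,\cV)=0$, so the trace map
$H^*(\mathcal End\,\cV)\to H^*(\cO_A)$ is bijective. By \cite{Muk}, $\cV$ is semihomogeneous, and
every stable bundle of the same class is of the form $\cV\otimes P_x$. Twisting $\hF$ by $P_x$
translates $F$, so we may replace $\cV$ by any such bundle.

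If $\iota^*\cV\cong\cV\otimes P_{2x}$, then $\cV\otimes P_x$ is symmetric. So we may assume that
$\cV$ is $\iota$-linearized. As $\Lef(\mathcal End\,\cV)=4$, formula \eqref{eq:Lef} shows that
$t_p(\cV)\ne0$ for some $p$. After translating $\cV$ by $p$, we have $t_0(\cV)\ne0$. Note that
$t_0(\cV)\equiv c\pmod2$. The ideal $\fm^s$ has $s+1$ generators of degree $s$ and $s$ relations of
degree $s+1$, so $t_0(\hF)=\pm(2s+1)\,t_0(\cV)$.

For $x\in X[2]$, linearize $P_x$ so that $t_0(P_x)=1$. The functions $p\mapsto t_p(P_x)$ are the
$16$ characters of $A[2]$, so \eqref{eq:Lef} gives
\[
\sum_{x\in X[2]}\Lef(\hF\otimes P_x)=4\,t_0(\hF).
\]
By \eqref{eq:fibre}, a term on the left vanishes if $x\notin C$, and has absolute value at most $2$
otherwise. The curve $C$ is symmetric, because $\hF$ is. Since $C$ is smooth, $C\cap X[2]$ is a
level set of the quadratic form of $\cO_X(C)$, and has at most $12$ points. Hence
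$(2s+1)\,|t_0(\cV)|\le6$, which proves the claim.
\end{proof}

\section{Cuspidal elliptic curves}\label{sec:cusp}

In this section and the next, $c\ge1$. We write
\[
a=\delta+(s-1)c\quad\text{with }1\le\delta\le c,\qquad h_j=\delta+(j-1)c,\qquad
\ell_j=h_1+\dots+h_j .
\]
Then $\delta(c-\delta)=D(c-D)$ and
\begin{equation}\label{eq:ell}
2c\ell_s=ab+\delta(c-\delta).
\end{equation}
Since $\rho+g-2=2n-ab$, the inequality \eqref{eq:BL} says that $n\ge c\ell_s$.

\subsection{Smoothing}
Let $B=\C/\Gamma$ be an elliptic curve. For a reduced divisor $R$ of degree $m$, let $B_R$ be the
curve of arithmetic genus $m+1$ obtained from $B$ by creating ordinary cusps along $R$. A line
bundle on $B_R$, with pull-back $\cL(R)$ to $B$, is the same as a subsheaf of vector spaces
$\xi\subset\cL(R)$ that equals $\cL$ away from $R$ and has a stalk of the form
$\C\,(z^{-1}+p)+z\cO$, with $p\in\C$, at each point of $R$. Here $z$ is a local coordinate. We call
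$\xi$ a \emph{cuspidal sheaf}. We have $\chi(\xi)=\deg\cL$. The Serre dual
$\xi^*\subset\cL^{-1}(R)$ is the annihilator of $\xi$ under the residue pairing. The cuspidal
sheaves with $m$ cusps and $\chi=c$ form a smooth variety $\cP_m$ of dimension $2m+1$. Consider the
following condition.

\begin{itemize}
\item[$(*_n)$] For some $B$, the locus $\{\xi\in\cP_n: h^1(\xi)=a\}$ has a point at which its
dimension is at most $2n+1-ab$.
\end{itemize}

The next statement is a variant of the degeneration in \cite{KLM}.

\begin{Prop}\label{prop:smoothing}
If $n\ge3$ and $(*_n)$ holds, then $|H|^r_d\ne\emptyset$ for general $(X,H)$.
\end{Prop}

\begin{proof}
Let $E$ be an elliptic curve, and give $X_0=B\times E$ the product polarization of degrees $n$ and
$1$. Let $S$ be a connected moduli space of $(1,n)$-polarized abelian surfaces with level structure
that contains $X_0$. It is a smooth threefold. Let $T\to S$ be the smooth family of the varieties
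$\{H\}$. Its fibre over $X_0$ consists of the curves $(B\times\{y\})+(R\times E)$ with $\deg R=n$.
For reduced $R$ these are stable curves of compact type, with $n$ elliptic tails. Shrink $T$ to the
open set of stable curves of compact type.

By \cite[Theorem 1.1]{HH}, replacing all elliptic tails by cusps gives a flat family of curves over
$T$, with the smooth fibres unchanged. Over $X_0$ its fibres are the curves $B_R$. After shrinking
$T$ around these, all fibres are integral. The relative Picard scheme for $\chi=c$ is then smooth of
dimension $3+(2n+2)$, and its fibre over $X_0$ is $E\times\cP_n$.

Let $\cW$ be a component of the locus $h^1=a$ through a point given by $(*_n)$. It is determinantal,
so $\dim\cW\ge3+(2n+2-ab)$. Its fibre over $X_0$ has dimension at most $2n+2-ab$ at that point.
Hence $\cW$ dominates $S$. Over a surface of Picard rank one, the curves of $T$ are irreducible and
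of compact type, hence smooth. So the open subset of $\cW$ where the curve is smooth is non-empty,
and it dominates $S$. The line bundles it parametrizes, or their Serre duals, are complete $g^r_d$'s.
\end{proof}

Write $\Res_xf$ and $\ct_xf$ for the residue and the constant term of a Laurent expansion at $x$, in
a fixed local trivialization. We can add a cusp at $x$ by allowing a simple pole subject to
\begin{equation}\label{eq:cusp}
\Res_xf=\epsilon\cdot\ct_xf .
\end{equation}
This gives a cuspidal sheaf for $\epsilon\ne0$, and the original sheaf for $\epsilon=0$.

\begin{Lem}\label{lem:mono}
$(*_n)$ implies $(*_{n+1})$.
\end{Lem}

\begin{proof}
Take $\xi$ as in $(*_n)$ and a point $x_0$ that is not one of its cusps. For $(\eta,x,\epsilon)$
near $(\xi,x_0,0)$ in $\cP_n\times B\times\C$, modify $\eta$ at $x$ by \eqref{eq:cusp}. The
cohomology of these sheaves is computed by a two-term complex of vector bundles. So the components
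of the locus $h^1=a$ have dimension at least $2n+3-ab$. Its intersection with $\epsilon=0$ has
dimension at most $2n+2-ab$. Hence the locus has dimension $2n+3-ab$ near our point, and contains
points with $\epsilon\ne0$. At those points $(\eta,x,\epsilon)$ are local coordinates on
$\cP_{n+1}$.
\end{proof}

\subsection{Wronskians and duality}
The \emph{exponents} at a point of an $\ell$-dimensional space $U$ of meromorphic functions are the
orders $e_1<\dots<e_\ell$ of its non-zero elements. The Wronskian $W(U)$ has order
$\sum e_i-\binom\ell2$ there.

Let $\xi\subset\cL(R)$ be a cuspidal sheaf of any degree. After trivializing the pull-back of $\cL$
to $\C$, the sections of the pull-back of $\xi$ form a space $\cM(\xi)$ of meromorphic functions.
The group $\Gamma$ acts on it, with invariants $H^0(\xi)$. Let $U\subset\cM(\xi)$ be a submodule of
dimension $\ell\ge1$ on which $\Gamma$ acts unipotently. Then $W(U)$ is a section of $\cL^\ell(R)$.
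We call the pair $(\xi,U)$ \emph{regular} if the divisor of zeros $R'$ of this section is reduced.

In that case the exponents of $U$ at $x$ arise from $0,1,\dots,\ell-1$ by lowering the first by one
if $x\in R$, and raising the last by one if $x\in R'$. (For $\ell=1$ these cannot both happen.) In
particular $U$ has a pole at each point of $R$, so $\cL$ and $U$ determine $\xi$.

Let $P_Uf=W(U,f)/W(U)$ be the monic differential operator with kernel $U$. It commutes with
$\Gamma$. For a basis $f_1,\dots,f_\ell$ of $U$, put
\[
g_i=(-1)^{\ell-i}\,W(f_1,\dots,\widehat{f_i},\dots,f_\ell)/W(f_1,\dots,f_\ell),
\]
and let $U^\vee$ be the span of the $g_i$. Viewed as a space of sections of the pull-back of
$\cL^{-1}$, it is the dual $\Gamma$-module. This is the classical dual curve, and we have
$U^{\vee\vee}=U$ and $W(U^\vee)=\pm1/W(U)$.

\begin{Lem}\label{lem:dual}
Let $(\xi,U)$ be regular.
\begin{enumerate}
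\item The operator $P_U$ maps $\xi$ onto a cuspidal sheaf $\xi_U\subset\cL(R')$, and it induces an
isomorphism $\cM(\xi)/U\cong\cM(\xi_U)$.
\item The map $(\xi,U)\mapsto(\xi_U^*,U^\vee)$ is an involution on regular pairs.
\end{enumerate}
\end{Lem}

\begin{proof}
If the order of a germ $f$ is not an exponent of $U$, then $P_U$ lowers it by $\ell$. The orders
that occur in $\xi_x$ but not in $U$ are $\ell,\ell+1,\dots$ if $x\notin R'$, and
$\ell-1,\ell+1,\ell+2,\dots$ if $x\in R'$. So the orders in $P_U(\xi_x)$ are $0,1,2,\dots$ and
$-1,1,2,\dots$ respectively. By variation of constants, $f=\sum f_i\int g_iu$ solves $P_Uf=u$. Hence
$P_U(\xi_x)$ contains all germs of sufficiently high order, and so it has the required form. The
kernel of $P_U$ is the constant sheaf $U$ on $\C$, which has no $H^1$. This proves (a).

Given a meromorphic germ $f$, solve $f^{(k)}=\sum_i\varphi_if_i^{(k)}$ for $0\le k<\ell$. The
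$\varphi_i$ are meromorphic, and $\varphi_i'=g_iP_Uf$. So $g_iP_Uf$ has no residue, and
$U^\vee\subset\cM(\xi_U^*)$. As a section of $\cL^{-\ell}(R')$, the Wronskian $W(U^\vee)$ has
divisor $R$, so the dual pair is regular. Dualizing twice returns $\cL$ and $U$, and hence $\xi$.
\end{proof}

Let $\fa\subset\C[\Gamma]$ be the augmentation ideal. For $\xi\in\cP_m$ and a subspace
$\Lambda\subset H^0(\xi)$ of dimension $\delta$, define
\[
K_0=0,\qquad K_1=\Lambda,\qquad K_{j+1}=\{f\in\cM(\xi):\fa f\subset K_j\}\quad(j\ge1).
\]

\begin{Def}
The pair $(\xi,\Lambda)$ is \emph{good} if $h^1(\xi)=0$, if $\dim K_j=\ell_j$ for $j\le s+1$, and if
$(\xi,K_j)$ is regular for $1\le j\le s$.
\end{Def}

\begin{Prop}\label{prop:good}
If there is a good pair with $m$ cusps, then $(*_n)$ holds for all $n\ge m+c\ell_s$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:mono} we may assume $n=m+c\ell_s$. Put $\xi_0=\xi$ and
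$\xi_j=\xi_{K_j}\in\cP_{m+c\ell_j}$ for $1\le j\le s$. By Lemma \ref{lem:dual}(a), the space
$U_{j+1}=K_{j+1}/K_j$ is contained in $H^0(\xi_j)$, with equality for $j\ge1$. Thus
$h^0(\xi_j^*)=h^1(\xi_j)=h_{j+1}-c=h_j$ for $j\ge1$. We have $W(U_j)=W(K_j)/W(K_{j-1})$ and
$P_{K_j}=P_{U_j}P_{K_{j-1}}$. So $(\xi_{j-1},U_j)$ is regular, and its dual is
$(\xi_j^*,H^0(\xi_j^*))$.

Let $\cW_j$ be the germ at $\xi_j$ of the reduced locus $h^1=h_j$. For $\eta\in\cW_j$, the pair
$(\eta^*,H^0(\eta^*))$ is regular, since this is an open condition. Its dual $(\eta',U')$ depends
holomorphically on $\eta$, is close to $(\xi_{j-1},U_j)$, and determines $\eta$. For $j\ge2$,
semicontinuity gives $U'=H^0(\eta')$, so $\eta\mapsto\eta'$ is an injective map $\cW_j\to\cW_{j-1}$.
For $j=1$ we get an injective map from $\cW_1$ to a bundle of Grassmannians
$\mathrm{Gr}(\delta,c)$ over a neighbourhood of $\xi$. By \eqref{eq:ell},
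\[
\dim\cW_s\le2m+1+\delta(c-\delta)=2n+1-ab .\qedhere
\]
\end{proof}

\section{Main proof}\label{sec:main}

The goal of this section is the following existence result.

\begin{Thm}\label{thm:good}
A good pair with $m$ cusps exists in each of the following cases:
\begin{enumerate}
\item $\delta<c$ and $m=0$;
\item $\delta=c$ and $m=0$, with $s=1$, or with $s=2$ and $c$ odd;
\item $\delta=c\ge2$ and $m=1$;
\item $c=1$ and $m=\lceil s/2\rceil-1$.
\end{enumerate}
\end{Thm}

Let $0<q<1$, $\omega=2c\log q$ and $\Gamma=2\pi i\Z+\omega\Z$. Let $\cL$ be the line bundle of
degree $c$ for which the generators of $\Gamma$ act on entire functions by
\[
\gamma_1f(z)=f(z+2\pi i),\qquad\gamma_2f(z)=q^{c^2}e^{cz}f(z+\omega).
\]
Its sections are the series $\sum_{\nu\in\Z}\phi(\nu)q^{\nu^2}e^{\nu z}$, where $\phi$ has period
$c$. We write $\partial=d/dz$.

\begin{Lem}\label{lem:theta}
The map $u^iv^k\otimes\theta\mapsto z^i\partial^k\theta$ identifies
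$\C[u,v]_{<j}\otimes H^0(\cL)$ with the kernel of $\fa^j$ in $\cM(\cL)$. For $\xi=\cL$ and any
$\Lambda$ we have $\dim K_j=\ell_j$ and
\begin{equation}\label{eq:Kj}
K_j=\bigoplus_{k=1}^jz^{j-k}G_k,\qquad
G_k=\partial^{k-1}\Lambda\oplus\bigoplus_{i<k-1}\partial^iH^0(\cL).
\end{equation}
\end{Lem}

\begin{proof}
The map is equivariant if $\gamma_1$ and $\gamma_2$ translate $(u,v)$ by the linearly independent
vectors $(2\pi i,0)$ and $(\omega,-c)$. It is injective on invariants, hence injective. It is onto
$\ker\fa^j$ for dimension reasons, because $\ker\fa^{i+1}/\ker\fa^i$ embeds into
$\Hom(\fa^i/\fa^{i+1},H^0(\cL))$, of dimension $(i+1)c$. The condition $\fa f\subset K_j$ becomes
$\partial_uf,\partial_vf\in K_j$. By induction, $K_j$ corresponds to
$\C[u,v]_{<j-1}\otimes H^0(\cL)+\C[u,v]_{<j}\otimes\Lambda$.
\end{proof}

Every line bundle of positive degree on $B$ is a translate of one of this form, for a suitable $q$.
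So $\ker\fa^j$ always has dimension $\binom{j+1}2$ times the degree.

\subsection{The case $\delta<c$}
We let $q$ tend to $0$, and locate all the zeros of the Wronskians.

\begin{proof}[Proof of Theorem \ref{thm:good}(a)]
Choose a $\delta$-dimensional space $\Lambda_0$ of functions on $\Z/c$ whose Pl\"ucker coordinates
are all non-zero. Choose a general function $w\colon\Z/c\to(-\frac12,\frac12)$. Then
$Q(\nu)=\nu^2+w(\nu)$ is strictly convex on $\Z$. Put
\[
\theta_\phi=\sum_\nu\phi(\nu)q^{Q(\nu)}e^{\nu z},\qquad
\Lambda=\{\theta_\phi:\phi\in\Lambda_0\}.
\]
Then $G_k=\{\theta_\phi:\phi\in\Pi_k\}$, where $\Pi_k$ is the space of functions
$\sum_{i<k}\nu^i\phi_i(\nu)$ with all $\phi_i$ of period $c$ and $\phi_{k-1}\in\Lambda_0$.

Restriction of $\Pi_k$ to any $h_k$ consecutive integers is bijective. Indeed, such an interval
contains $k$ elements of each of $\delta$ residue classes, and $k-1$ elements of each of the others.
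If $\phi$ vanishes on it, then $\phi_{k-1}$ vanishes on $\delta$ classes. So $\phi_{k-1}=0$, and
then $\phi=0$.

For $1\le k\le s$ and $\nu\in\Z$ put
\[
t_{k,\nu}=\frac{Q(\nu+h_k)-Q(\nu)}{h_k}=2\nu+h_k+\frac{w(\nu+\delta)-w(\nu)}{h_k}.
\]
Since $c\nmid\delta$ and $w$ is general, these numbers are pairwise distinct. They satisfy
$t_{k,\nu+c}=t_{k,\nu}+2c$.

Fix $k\le j\le s$ and $t=t_{k,\nu}$, and substitute $z=\zeta-t\log q$. The terms of $\theta_\phi$
become $\phi(\mu)q^{Q(\mu)-t\mu}e^{\mu\zeta}$. For $k'\ne k$, the $h_{k'}$ smallest values of
$Q(\mu)-t\mu$ are taken on a unique interval $I_{k'}$. For $k'=k$ there are two such intervals,
namely $I_k=[\nu,\nu+h_k-1]$ and $I_k+1$. With either choice, the intervals increase with $k'$.

Take the basis of $\Pi_{k'}$ dual to $I_{k'}$, and divide the series belonging to $\mu\in I_{k'}$ by
$q^{Q(\mu)-t\mu}$. As $q\to0$ it converges locally uniformly to $e^{\mu\zeta}$. The only exception
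is $(k',\mu)=(k,\nu)$, where the limit is $e^{\nu\zeta}+\lambda e^{(\nu+h_k)\zeta}$. Here
$\lambda\ne0$, because restriction to $I_k+1$ is injective.

As the $G_k$ are nested, we may replace $z$ by $\zeta$ in the factors $z^{j-k}$ of \eqref{eq:Kj}. So
a multiple of $W(K_j)$ converges to $W'+\lambda W''$. Here $W'$ and $W''$ are the Wronskians of the
functions $\zeta^{j-k'}e^{\mu\zeta}$, with $k'\le j$ and $\mu\in I_{k'}$, for the two choices of
intervals. Since the intervals are nested, each of these two sets spans a space stable under
$\partial$. Therefore $W'$ and $W''$ are non-zero multiples of $e^{N\zeta}$ and $e^{(N+h_k)\zeta}$
for some $N$. The limit thus has $h_k$ distinct zeros modulo $2\pi i$.

By Hurwitz's theorem, for small $q$ the Wronskian $W(K_j)$ has $h_k$ distinct zeros modulo $2\pi i$
with real part $-t_{k,\nu}\log q+O(1)$. Letting $k\le j$ and $\nu\bmod c$ vary, we obtain $c\ell_j$
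distinct zeros on $B$. This is the degree of $\cL^{\ell_j}$, so $(\cL,K_j)$ is regular.
\end{proof}

\subsection{The case $\delta=c$}
Now $\Lambda=H^0(\xi)$ and $K_j=\ker\fa^j$. For $\xi=\cL$ the Wronskians do have multiple zeros,
which we can describe exactly. Consider exponents of the form
\[
\{0,2,\dots,2p-2\}\cup\{1,3,\dots,2p'-1\}.
\]
Put $t=p-p'$ and $k=\max(t-1,-t)$. The non-zero numbers $e_i-(i-1)$ form the partition
$(k,k-1,\dots,1)$, of size $t(t-1)/2$. We call such a set a \emph{staircase of height $k$}.

\begin{Lem}\label{lem:stair}
For $\xi=\cL$, the exponents of $K_j$ at each point form a staircase. Its height is at most $j$ if
$c$ is even, and at most $\lceil j/2\rceil$ if $c$ is odd. In particular, Theorem \ref{thm:good}(b)
holds.
\end{Lem}

\begin{proof}
There are $4c^2$ points $x\in B$ with $\cL^2\cong\cO(2cx)$. The reflection in such a point lifts to
an involution of $\cL$ that is the identity on the fibre at $x$. Its even and odd sections have even
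and odd order at $x$. At the $c^2$ points with $\cL\cong\cO(cx)$, the exponents of $H^0(\cL)$ are
$0,\dots,c-2,c$, and at the other $3c^2$ points they are $0,\dots,c-1$. So the trace on $H^0(\cL)$
is $2$ and $0$ respectively if $c$ is even, and $-1$ and $1$ respectively if $c$ is odd.

The involution acts on $\cM(\cL)$ and conjugates $\gamma$ to $\gamma^{-1}$. Since
$K_{i+1}/K_i\cong\Hom(\fa^i/\fa^{i+1},H^0(\cL))$, its trace $t$ on $K_j$ is $\sigma$ times its trace
on $H^0(\cL)$, where
\[
\sigma=\sum_{i<j}(-1)^i(i+1)=(-1)^{j-1}\lceil j/2\rceil .
\]
The order of $W(K_j)$ at $x$ is at least $t(t-1)/2$, with equality only for the staircase. For both
parities of $c$, these lower bounds add up to
$c^2\sigma(2\sigma-1)=c^2\binom{j+1}2=c\ell_j$. This is the total number of zeros. So equality holds
at all $4c^2$ points, and there are no other zeros. The bounds on the height follow from the values
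of $t$.
\end{proof}

We will separate the multiple zeros by adding cusps. The local models turn out to be the Umemura
polynomials of the third Painlev\'e equation, in the Wronskian form of \cite{KM}. The following
property of their roots is known \cite{CLL}; we include a short proof.

\begin{Lem}\label{lem:Ume}
Let $\mathcal E$ be a staircase of height $k$. Let $\mu>0$, and assume that $\mu\notin\Z$ or
$\mu\ge k-1$. Then the Wronskian $S(z)$ of the polynomials $(1-\partial)^\mu z^i$, $i\in\mathcal E$,
has $\binom{k+1}2$ distinct roots.
\end{Lem}

\begin{proof}
The degree of $S$ is $\binom{k+1}2$. The span of the polynomials is stable under $\partial^2$ and
under
\[
(1-\partial)^\mu\,z\partial\,(1-\partial)^{-\mu}(1-\partial^2)
=-z\partial^3-\mu\partial^2+(z-\mu)\partial .
\]
At a point $z\neq0$, its set of exponents is therefore stable under subtracting $2$ and subtracting
$3$, as long as the result is non-negative. If $i$ is the largest exponent, then $0,\dots,i-2$ are
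exponents as well. So $S$ has at most a simple zero there.

By the Jacobi--Trudi formula, $S$ is up to a constant the Schur function of
$\lambda=(k,\dots,1)$, specialized so that the complete symmetric functions have generating series
$e^{zt}(1-t)^\mu$. By the hook-content formula \cite[Chapter I]{Mac}, $S(0)$ is a non-zero multiple
of $\prod_{\square\in\lambda}(\operatorname{content}(\square)-\mu)$. Under our hypothesis this
vanishes only for $\mu=k-1$. In that case $S'(0)$ is a non-zero multiple of the number of
semistandard tableaux of shape $\lambda/(1)$ with entries at most $k-1$. This number is positive,
because the columns of $\lambda/(1)$ have length at most $k-1$.
\end{proof}

Let $R=x_1+\dots+x_m$ be reduced, with $m\geq1$. We fix lifts of the $x_i$ to $\C$.

\begin{Lem}\label{lem:ops}
There are differential operators $P_k\colon\cL\to\cL(R)$ on $B$, of order at most $k$, such that
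$P_0=1$ and $\Res_{x_i}P_{k+1}f=\ct_{x_i}P_kf$ for all $i$ and all holomorphic germs $f$. The
coefficient $\alpha_k$ of $\partial^k$ in $P_k$ is constant, and
$\sum\alpha_kt^k=(1-t)^{m/c}$.
\end{Lem}

\begin{proof}
Let $\alpha\partial^{k+1}+u\partial^k+\cdots$ be an operator with meromorphic coefficients that
commutes with $\Gamma$, with $\alpha$ constant. Since $\gamma_2\partial=(\partial-c)\gamma_2$, we
get $u(z+\omega)-u(z)=(k+1)c\alpha$. So $u+(k+1)\alpha\,\theta'/\theta$ is elliptic for
$0\ne\theta\in H^0(\cL)$, and the residue theorem gives
\begin{equation}\label{eq:res}
\sum_{x\in B}\Res_xu=-(k+1)c\,\alpha .
\end{equation}

Let $\cD_k$ be the sheaf of holomorphic differential operators of order at most $k$ on $\cL$. By
\eqref{eq:res}, $H^0(\cD_k)=\C$ for all $k$. As $\cD_{k+1}/\cD_k\cong\cO_B$, we have
$\chi(\cD_k)=0$, and so $h^1(\cD_k)=1$. The connecting map $H^0(\cO_B)\to H^1(\cD_k)$ is injective,
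hence bijective, so $H^1(\cD_k)\to H^1(\cD_{k+1})$ is zero. Therefore every element of
$\cD_k(R)/\cD_k$ lifts to a global section of $\cD_{k+1}+\cD_k(R)$. Taking residues identifies
$\cD_k(R)/\cD_k$ with the $m$-tuples of linear forms on $k$-jets at the points $x_i$.

So we can choose $P_{k+1}\in H^0(\cD_{k+1}+\cD_k(R))$ inductively, because $\ct_{x_i}P_kf$ depends
only on the $k$-jet of $f$. The coefficient of $f^{(k)}(x_i)$ in $\ct_{x_i}P_kf$ is $\alpha_k$ plus
the residue at $x_i$ of the coefficient of $\partial^{k-1}$ in $P_k$. By induction it equals
$\alpha_0+\dots+\alpha_k$. Now \eqref{eq:res} gives
$(k+1)\alpha_{k+1}=-\frac mc(\alpha_0+\dots+\alpha_k)$, which is the recursion for the coefficients
of $(1-t)^{m/c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}(c), (d)]
By (b) we may assume $m\ge1$. Put $\mu=m/c$. By Lemma \ref{lem:stair}, $\mu$ satisfies the
hypothesis of Lemma \ref{lem:Ume} for all staircases of the spaces $K_j\subset\cM(\cL)$ with
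$j\le s$. Choose $R$ disjoint from the zeros of their Wronskians. Define
$\xi_\epsilon\subset\cL(R)$ by imposing \eqref{eq:cusp} at every $x_i$, with the same $\epsilon$.

The space $K_j(\epsilon)\subset\cM(\xi_\epsilon)$ lies in the kernel $\widetilde K_j$ of $\fa^j$ in
$\cM(\cL(R))$, which has dimension $(c+m)\binom{j+1}2$. It is the kernel of
\[
\widetilde K_j\to\Hom(\C[\Gamma]/\fa^j,\C^m),\qquad
f\mapsto\Big(\gamma\mapsto\big(\Res_{x_i}\gamma f-\epsilon\ct_{x_i}\gamma f\big)_i\Big).
\]
For $\epsilon=0$ this map is surjective, for dimension reasons. So for $j\le s+1$ and small
$\epsilon$, the $K_j(\epsilon)$ form a holomorphic family of spaces of dimension $\ell_j$. The case
$j=1$ shows $h^1(\xi_\epsilon)=0$. The divisor of $W(K_j(\epsilon))\in H^0(\cL^{\ell_j}(R))$ tends
to the sum of $R$ and the divisor of $W(K_j(0))\in H^0(\cL^{\ell_j})$. It remains to show that, for
$j\le s$, each zero of the latter splits into simple zeros.

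Centre the coordinate $z$ at such a zero. Let $\mathcal E$ be its staircase, let $k$ be the height,
and put $N=\binom{k+1}2$. Choose a basis $f_i=z^i+O(z^{i+1})$, $i\in\mathcal E$, of $K_j(0)$. Put
$\Psi=\sum_l\epsilon^lP_l$. By Lemma \ref{lem:ops}, and because the $P_l$ commute with $\Gamma$, the
series $\Psi f_i$ form a formal frame of the family $K_j(\epsilon)$. So the Wronskian
$\tau(z,\epsilon)$ of a holomorphic frame equals that of the $\Psi f_i$, up to a unit in
$\C[[\epsilon]]$.

In $\C[[z,\epsilon]]$, the homogeneous part of lowest degree of $\Psi f_i$ is
$(1-\epsilon\partial)^\mu z^i$. Hence that of $\tau$ is a non-zero multiple of
$\epsilon^NS(z/\epsilon)$, and $\epsilon^{-N}\tau(\epsilon y,\epsilon)$ converges to a non-zero
multiple of $S(y)$. By Lemma \ref{lem:Ume} and Hurwitz's theorem, the zero of order $N$ splits into
$N$ distinct zeros for small $\epsilon\ne0$.
\end{proof}

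\section{Conclusion}

We need one more ingredient, for the statement on dimensions.

\begin{Prop}\label{prop:finite}
Assume $\NS(X)=\Z H$, $c\ge1$ and $\rho<0$. Then every component of the locus of smooth curves in
$\{H\}$ with a $g^r_d$ has codimension $-\rho$.
\end{Prop}

\begin{proof}
By Serre duality we may assume $\chi=-c$. We first show that the natural map
\[
\beta\colon\Ext^1(F,F)\to\Hom(H^0(F),H^1(F))
\]
is surjective for all $F\in M_X(0,H,-c)$. After the Fourier--Mukai transform it factors as
\[
\Ext^1(\hF,\hF)\to\mathcal Ext^1(\hF,\hF)_0\to\Hom\big(\Tor_1(\hF,\C(0)),\hF\otimes\C(0)\big).
\]
The second map is onto, as one sees from the minimal resolution of $\hF$ at $0$, which has length at
most one. The first is onto by the local-to-global spectral sequence, because
$H^2(\mathcal End\,\hF)=H^2(\mathcal End\,\hF^{\vee\vee})=H^2(\cO_A)$ injects into
$\Ext^2(\hF,\hF)$.

Let $G$ be the variety of pairs $(F,U)$, where $F$ is a line bundle of degree $d$ on a smooth curve
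in $\{H\}$ and $U\subset H^0(F)$ has dimension $a$. By the above, $G$ is smooth of dimension
$g+\rho$, and $U=H^0(F)$ on a dense open subset. The image of its tangent space in $\Ext^1(F,F)$ is
the kernel of the surjection $\beta_U$ onto $\Hom(U,H^1(F))$. Let $G'$ be a component of $G$, with
image $I\subset\{H\}$. We must show that $G'\to I$ is generically finite.

Let $C\in I$ be general, and let $Z$ be a component of the fibre over $C$. By generic smoothness,
$Z$ is smooth and projective, and $\ker\beta_U$ maps to $T_CI$ at each point of $Z$. As $\dim I<g$,
there is a non-zero linear form on $T_C\{H\}$ that kills $T_CI$. Its pull-back to $\Ext^1(F,F)$ is
non-zero and factors through $\beta_U$. Let $\cF$ be a Poincar\'e bundle on $Z\times C$, let $p$ be
the projection to $Z$, and let $\cU\subset p_*\cF$ be the universal subbundle. We obtain a non-zero
map $\cU^\vee\otimes R^1p_*\cF\to\cO_Z$. By relative duality it is a non-zero section of
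$\cU\otimes p_*(\cF^\vee\otimes\omega_C)$.

Evaluating at a general $(x,y)\in C\times C$ gives a non-zero section of $\cF_x\otimes\cF_y^\vee$.
This line bundle on $Z$ is algebraically trivial, so it is trivial. These bundles are the pull-backs
of a set of generators of $\Pic^0(\Pic^d(C))$. Hence $Z\to\Pic^d(C)$ is constant. If $Z$ contains a
complete linear series, it is therefore a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
A smooth curve with a $g^r_d$ also has a complete one \cite[Lemma IV.3.5]{ACGH}. By Serre duality,
$|H|^r_d$ is thus the set of smooth curves with a line bundle satisfying $h^0=a$ and $h^1=b$.

If $\NS(X)=\Z H$, the conditions are necessary by Theorem \ref{thm:zero}, Proposition
\ref{prop:sing} and \cite[Theorem 1.1]{BL}. The surfaces with $|H|^r_d\ne\emptyset$ form a
constructible subset of the irreducible moduli space, so the conditions are also necessary on a
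general surface. In the same way, Theorem \ref{thm:zero} gives sufficiency for $c=0$.

Let $c\ge1$ and put $m=n-c\ell_s$. For $c=1$ we have $s=a$, and condition (b) reads
$m\ge\lceil s/2\rceil-1$. For $c\ge2$, condition (c) says that $m\ge0$, and that $m=0$ and
$\delta=c$ occur together only if $s=1$, or if $s=2$ and $c$ is odd. In every case $2n\ge ab\ge6$,
and Theorem \ref{thm:good} provides a good pair with at most $m$ cusps. Propositions \ref{prop:good}
and \ref{prop:smoothing} give $|H|^r_d\neq\emptyset$.

The codimension is given by Proposition \ref{prop:finite}, as the locus there is translation
invariant. Finally, $|H|^r_d$ is the image of an open subset of $V^r_d(|H|)$, which is irreducible
by \cite[Theorem 1.1]{BL} when \eqref{eq:BL} is strict.
\end{proof}

\section{Generalisation}\label{sec:gen}

Brill--Noether loci in $M_X(k,H,\chi)$ are described for $\chi<0$ in \cite[Theorem 1.2]{BL}. For
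$\chi=0$ and $k\ge1$, the locus $h^0\ge1$ is a non-empty divisor by \cite{Chi}. Section
\ref{sec:zero} gives all the deeper strata.

\begin{Thm}
Assume $\NS(X)=\Z H$, and let $k\ge0$ and $a\ge2$. The locus of sheaves $E\in M_X(k,H,0)$ with
$h^0(E)=a$ is non-empty if and only if $a^2\le2g-1$. Its dimension is then $2g-a^2+\varepsilon$, and
its irreducible components correspond to those listed in Proposition \ref{prop:Sigma}. In
particular, it is irreducible if and only if $(a+1)^2\le2g+1$ or $a^2=2g-1$.
\end{Thm}

\begin{proof}
We have $h^0(E)=h^1(E)$, and this is the number of generators of $\widehat E\in M_A(0,\hH,-k)$ at
the origin. By Propositions \ref{prop:FM} and \ref{prop:Z}, the locus is a dense open subset of
$Z_a$. Now apply Propositions \ref{prop:Sigma} and \ref{prop:Z}.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic
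curves, Vol.~I}, Springer, 1985.

\bibitem[AIK]{AIK} A.~Altman, A.~Iarrobino, S.~Kleiman, \emph{Irreducibility of the compactified
Jacobian}, in: Real and complex singularities (Oslo, 1976), 1977, 1--12.

\bibitem[Bau]{Bau} Th.~Bauer, \emph{Seshadri constants and periods of polarized abelian varieties},
with an appendix by Th.~Bauer and T.~Szemberg, Math. Ann. 312 (1998).

\bibitem[BCJ]{BCJ} A.~Bayer, H.~Chen, Q.~Jiang, \emph{Brill--Noether theory of Hilbert schemes of
points on surfaces}, Int. Math. Res. Not. (2024).

\bibitem[BL]{BL} A.~Bayer, C.~Li, \emph{Brill--Noether theory for curves on generic abelian
surfaces}, Pure Appl. Math. Q. 13 (2017); arXiv:1704.03546.

\bibitem[BiLa]{BiLa} Ch.~Birkenhake, H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer,
2004.

\bibitem[BO]{BO} P.~Bor\'owka, A.~Ortega, \emph{Hyperelliptic curves on $(1,4)$-polarised abelian
surfaces}, Math. Z. 292 (2019).

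\bibitem[Chi]{Chi} J.~Chien, \emph{Codimension of Brill--Noether loci on abelian surfaces and the
first Segre invariant}, arXiv:2610.24251.

\bibitem[CLL]{CLL} P.~A.~Clarkson, C.-K.~Law, C.-H.~Lin, \emph{A constructive proof for the Umemura
polynomials of the third Painlev\'e equation}, arXiv:1609.00495.

\bibitem[HH]{HH} B.~Hassett, D.~Hyeon, \emph{Log canonical models for the moduli space of curves:
the first divisorial contraction}, Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0607477.

\bibitem[KM]{KM} K.~Kajiwara, T.~Masuda, \emph{On the Umemura polynomials for the Painlev\'e III
equation}, arXiv:solv-int/9903015.

\bibitem[KLM]{KLM} A.~L.~Knutsen, M.~Lelli-Chiesa, G.~Mongardi, \emph{Severi varieties and
Brill--Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. 749 (2019);
arXiv:1503.04465.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J.
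Differential Geom. 23 (1986).

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford
University Press, 1995.

\bibitem[Muk]{Muk} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math.
Kyoto Univ. 18 (1978).

\bibitem[Par]{Par} M.~Paris, \emph{The Petri property for curves on abelian surfaces}, thesis.

\bibitem[Pfl]{Pfl} N.~Pflueger, \emph{Linear series with $\rho<0$ via thrifty lego-building},
arXiv:2201.08869.

\bibitem[YY]{YY} S.~Yanagida, K.~Yoshioka, \emph{Bridgeland's stabilities on abelian surfaces},
Math. Z. 276 (2014).

\bibitem[Yos]{Yos} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math.
Ann. 321 (2001); arXiv:math/0009001.

\bibitem[Zah]{Zah} A.~Zahariuc, \emph{Interpolation of fat points on K3 and abelian surfaces},
arXiv:2312.12092.

\end{thebibliography}

\end{document}
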